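\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\lcm}{lcm}

\title{One sparse set contains an additive basis\\
for every representation function\footnote{2020 Mathematics Subject
Classification: 11B13, 11B34. Key words and phrases: asymptotic bases,
representation functions, inverse problems, sparse sets.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set $A$ of integers and $h\geq 2$, let $r_{A,h}(n)$ count the ways
to write $n$ as an unordered sum of $h$ elements of $A$. Nathanson proved
that each function $f:\Z\to\N_0\cup\{\infty\}$ with finitely many zeros
equals $r_{A,h}$ for infinitely many sets $A$, which may be taken as
sparse as one likes. We give a short, self-contained proof of this
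theorem. It uses no Sidon sets, no decomposition of sumsets, and no
induction hypothesis on representation functions. It also shows that the
sets $A$, for all $f$ at once, can be found inside one arbitrarily sparse
set. The same argument applies to sums of distinct elements and to many
countable abelian groups.
\end{abstract}

\section{Additive bases and Nathanson's theorem}

Write $\Z$ for the integers and $\N_0$ for the nonnegative integers, and
fix an integer $h\geq 2$. A {\em representation} of $n$ in a set
$A\subseteq\Z$ is a multiset of $h$ elements of $A$ with sum $n$. The
number of such multisets, finite or infinite, is $r_{A,h}(n)$. When the
{\em representation function} $r_{A,h}$ has only finitely many zeros, $A$
is an {\em asymptotic basis of order $h$} for $\Z$. We measure sparseness
by $A(-x,x)$, the number of elements of $A$ in the interval $[-x,x]$.

For bases of the nonnegative integers, representation functions obey real
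constraints. Those of order $2$ are never eventually constant
(Dirac~\cite{dirac}), and Erd\H os and Tur\'an~\cite{ET} conjectured that
they are never bounded. Negative summands remove these constraints.
After constructing a set with $r_{A,2}\equiv1$ in~\cite{Nunique},
Nathanson~\cite[Theorem 1]{Nevery} showed that any function
$f:\Z\to\N_0\cup\{\infty\}$ with finitely many zeros is the representation
function of infinitely many arbitrarily sparse asymptotic bases of order
$h$. Our purpose is to give a simpler proof.

Nathanson enlarges a finite set by a pair $\{-c,(h-1)c+u\}$ whenever an
integer $u$ needs another representation. He splits the new sumset into
pieces, separates the pieces by inequalities, and proves by induction both
that $r_{A,h}\leq f$ and that $A$ is a Sidon set of order $h-1$, that is,
$r_{A,h-1}\leq 1$. The proof in his survey~\cite{Nsurvey} carries a
generalized Sidon condition through the induction. Cilleruelo and
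Nathanson~\cite{CN}, who construct dense bases, fix the pairs in advance
and accept or reject them in turn. Their verification uses a separation
lemma, a lemma for the zeros of $f$, an induction for sums of fewer than
$h$ terms, and another for sums of $h$ terms. Hegarty~\cite{Hegarty}
treats a large class of linear forms and allows the zeros of $f$ to form
any set of density zero. He adjoins $h$ integers at each step, proves the
case $f\equiv 1$ by induction from a three-way alternative for the
difference of two sums, and then describes the changes needed for
general~$f$.

We keep Nathanson's basic idea of adjoining large integers that nearly
cancel, and we borrow two later devices. The rule for accepting a block of
new elements comes from~\cite[Section 3]{CN}. Blocks of $h$ integers whose
only small linear combinations are multiples of their sum come
from~\cite[Section 2, Claim 1]{Hegarty}.

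The simplification lies in showing that no integer gets too many
representations. The Sidon conditions above are needed because two sums may
agree on the newest block, leaving shorter sums to be compared. We compare
two sums at the last block on which they {\em differ}, as in the familiar
proof that a rapidly growing sequence has distinct sums, and this case
disappears. The outcome is a statement that does not involve $f$: in the
union of all the blocks, every representation of an integer after its first
is itself a block. The inequality $r_{A,h}\leq f$ can then be read off from
the acceptance rule. The zeros of $f$ need no estimates, since it is enough
to discard finitely many blocks.

Sections~\ref{sec:lemma} and~\ref{sec:main} contain the whole proof and use
no outside results.

\section{One lemma}\label{sec:lemma}

Suppose that $B$ is the union of pairwise disjoint sets $B_1,B_2,\ldots$,
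called {\em blocks}. The {\em level} $\ell(S)$ of a representation $S$ in
$B$ is the largest $k$ such that $S$ has a term in $B_k$.

\begin{lemma}\label{lem}
Let $u_1,u_2,\ldots$ be integers, and let $\varphi:\N_0\to\R$ be
nonnegative and tend to infinity. There are pairwise disjoint blocks
$B_1,B_2,\ldots$, where $B_k$ consists of $h$ distinct integers with sum
$u_k$, whose union $B$ has the following properties.
\begin{enumerate}
\item[(i)] $B(-x,x)\leq\varphi(x)$ for all $x\geq0$.
\item[(ii)] If $S$ and $T$ are different representations in $B$ of the same
integer, and $\ell(T)\leq\ell(S)=k$, then $S=B_k$ and $\ell(T)<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $B_1,\ldots,B_{k-1}$, choose $M_k>0$ such that $M_k\geq 2h|b|$ for
every $b$ in these blocks, and $\varphi(x)\geq hk$ for $x\geq M_k$. Let
$B_k=\{b_1,\ldots,b_h\}$, where
\[
b_i=c^i\quad(1\leq i<h),\qquad b_h=u_k-(b_1+\cdots+b_{h-1}).
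\]
If the integers $e_1,\ldots,e_h$ are not all equal, then
\[
\sum_{i=1}^h e_ib_i=e_hu_k+\sum_{i=1}^{h-1}(e_i-e_h)c^i
\]
is a nonconstant polynomial in $c$. We may therefore fix the integer $c$ so
large that
\begin{equation}\label{large}
\Bigl|\sum_{i=1}^h e_ib_i\Bigr|>M_k
\quad\text{for all integers $e_1,\ldots,e_h\in[-h,h]$, not all equal.}
\end{equation}
In particular, $|b_i|>M_k$, and $|b_i-b_j|>M_k$ for $i\neq j$. Thus $B_k$
has $h$ elements and is disjoint from the earlier blocks.

(i) If $[-x,x]$ meets no block, there is nothing to prove. If $B_k$ is the
last block that it meets, then $x>M_k$, and so
$B(-x,x)\leq hk\leq\varphi(x)$.

(ii) Let $e(b)\in[-h,h]$ be the multiplicity of $b$ in $S$ minus its
multiplicity in $T$. Then $\sum e(b)b=0$ and $\sum|e(b)|\leq 2h$. If $B_j$
is the last block on which $e$ is not identically zero, then
\[
\Bigl|\sum_{b\in B_j}e(b)b\Bigr|
=\Bigl|\sum_{b\in B_1\cup\cdots\cup B_{j-1}}e(b)b\Bigr|\leq M_j .
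\]
By~\eqref{large}, $e$ is a nonzero constant on $B_j$. So one of the two
representations uses each of the $h$ elements of $B_j$ more often than the
other does. Having only $h$ terms, it equals $B_j$. The other then has no
term in $B_j$, and none in a later block, where the two agree. Its level is
therefore less than $j$. Since $\ell(T)\leq\ell(S)=k$, we conclude that
$S=B_j$, $j=k$, and $\ell(T)<k$.
\end{proof}

\section{Selection of asymptotic bases}\label{sec:main}

Here is Nathanson's theorem, with the additional information that all the
bases lie in a set that does not depend on $f$.

\begin{theorem}\label{main}
Let $h\geq2$, and let $\varphi:\N_0\to\R$ be nonnegative and tend to
infinity. There is a set $B\subseteq\Z$ with the following property. For
every $f:\Z\to\N_0\cup\{\infty\}$ with finitely many zeros, $B$ contains
infinitely many asymptotic bases $A$ of order $h$ for $\Z$ that satisfy
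\[
r_{A,h}(n)=f(n)\quad(n\in\Z)
\qquad\text{and}\qquad
A(-x,x)\leq\varphi(x)\quad(x\geq0).
\]
\end{theorem}

\begin{proof}
Take $B$ from Lemma~\ref{lem}, applied to a sequence $u_1,u_2,\ldots$ in
which every integer occurs infinitely often. By~(i), all subsets of $B$ are
sparse enough.

Given $f$, choose $m\geq 1$ such that every zero of $f$ is among
$u_1,\ldots,u_m$. Discard $B_1,\ldots,B_m$. For $k=m+1,m+2,\ldots$ in turn,
let $A_{k-1}$ be the union of the blocks accepted so far, and
\begin{equation}\label{rule}
\text{accept $B_k$ if and only if }\ r_{A_{k-1},h}(u_k)<f(u_k).
\end{equation}
Let $A$ be the union of all accepted blocks.

Suppose that $r_{A,h}(n)<f(n)$. Then each of the infinitely many blocks
$B_k$ with $k>m$ and $u_k=n$ was accepted. Hence $r_{A,h}(n)=\infty$, a
contradiction.

Suppose that $r_{A,h}(n)>f(n)$. Choose $f(n)+1$ representations of $n$ in
$A$, and let $S$ be one whose level $k$ is greatest among them. Then $k>m$
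and $B_k$ was accepted. The integer $n$ has a second representation in $B$
of level at most $k$, namely another of those chosen if $f(n)\geq1$, or a
discarded block if $f(n)=0$. By~(ii), $S=B_k$, so $n=u_k$. Again by~(ii),
the other $f(n)$ chosen representations have level less than $k$, so they
lie in $A_{k-1}$. But then~\eqref{rule} rejects $B_k$, a contradiction.

Thus $r_{A,h}=f$, and $A$ is an asymptotic basis. Finally, $A$ is a
nonempty subset of $B$ that misses $B_1,\ldots,B_m$. Since $m$ can be
arbitrarily large, we obtain infinitely many different sets $A$.
\end{proof}

\section{Sums without repeated terms}

Let $\hat r_{A,h}(n)$ count the representations of $n$ in $A$ whose $h$
terms are distinct. The analogue of Nathanson's theorem for this function
is stated in~\cite[Theorem 2]{Nevery}, with the remark that the same method
proves it. Here it requires no change in the blocks.

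\begin{theorem}\label{distinct}
Theorem~\ref{main} holds, with the same set $B$, when $r_{A,h}$ is replaced
by $\hat r_{A,h}$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{main}, including rule~\eqref{rule}, count only
representations with distinct terms. Every block is such a representation,
and~(ii) applies to all representations, so each step remains valid.
\end{proof}

\section{Other groups and open problems}

Representations are defined in the same way in any abelian group $G$.
Nathanson~\cite[Theorem 4]{Ngroups} gives the existence of sets with
prescribed $r_{A,2}$ when $G$ is countable and $\{12g:g\in G\}$ is
infinite. Our argument extends this to every order.

\begin{theorem}\label{groups}
Let $h\geq2$ and $L=\lcm(1,2,\ldots,2h)$. Let $G$ be a countable abelian
group in which $\{Lg:g\in G\}$ is infinite. Then every
$f:G\to\N_0\cup\{\infty\}$ with finitely many zeros equals $r_{A,h}$ for
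infinitely many sets $A\subseteq G$. The same holds for $\hat r_{A,h}$.
\end{theorem}

\begin{proof}
Let $u_1,u_2,\ldots$ list each element of $G$ infinitely often. Given
$B_1,\ldots,B_{k-1}$, let $F$ be the finite set of all sums of at most $2h$
terms $\pm b$ with $b$ in these blocks, including the empty sum $0$. Put
$b_h=u_k-(b_1+\cdots+b_{h-1})$ as before. In place of~\eqref{large}, and
for the same finitely many vectors $(e_i)$, we require
\[
\sum_{i=1}^h e_ib_i=e_hu_k+\sum_{i=1}^{h-1}(e_i-e_h)b_i\notin F.
\]
For a given vector, let $t$ be the last index with $e_t\neq e_h$. The
requirement says that $(e_t-e_h)b_t$ avoids a finite set determined by
$b_1,\ldots,b_{t-1}$. Since $e_t-e_h$ divides $L$, it is met whenever $Lb_t$
avoids a certain finite set. So we can choose $b_1,\ldots,b_{h-1}$ in turn
to meet all the requirements.

As $b_i\notin F$ and $b_i-b_j\notin F$ for $i\neq j$, the block
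$B_k=\{b_1,\ldots,b_h\}$ has $h$ elements and misses the earlier blocks.
The proof of Lemma~\ref{lem}(ii) applies, with membership in $F$ replacing
the bound on the absolute value. Apart from sparseness, the proofs of
Theorems~\ref{main} and~\ref{distinct} use nothing more.
\end{proof}

The argument leaves unsettled two questions that go back
to~\cite[Section 5]{Nevery}.

\begin{enumerate}
\item For a given $h$, which countably infinite abelian groups satisfy the
conclusion of Theorem~\ref{groups} for $r_{A,h}$? It is sufficient that
$\{Lg:g\in G\}$ be infinite. It is necessary that $\{hg:g\in G\}$ be
infinite, since otherwise $r_{A,h}$ takes the value $\infty$ for every
infinite $A$.

\item How quickly can $A(-x,x)$ grow when $A\subseteq\Z$ and $r_{A,h}$ is
prescribed? Our blocks are far apart and give no useful lower bound. For
$h=2$, Cilleruelo and Nathanson~\cite{CN} obtain
$A(-x,x)\gg x^{\sqrt2-1+o(1)}$ for every $f$ with finitely many zeros.
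\end{enumerate}

\end{document}
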